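\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Par}[Th]{}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newenvironment{Defn}{\begin{Def}}{\hfill$\triangle$\end{Def}}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\K{\mathbb K}
\newcommand\reals{\mathbb R}
\newcommand\cplxs{\mathbb C}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}
\newcommand\gm{\mathfrak m}
\newcommand\ul{\underline}
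\newcommand\vphi{\varphi}
\newcommand\sle{\leqslant}
\newcommand\sge{\geqslant}
\newcommand\an[1]{{\langle#1\rangle}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Top{Top}
\DeclareMathOperator\SMan{SMan}

\title[Supermanifolds in arbitrary dimension and characteristic]{Supermanifolds as ringed spaces\\ in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alldridge and Laubinger proved that, over a non-discrete Hausdorff topological field $\K$ of characteristic zero, finite-dimensional Molotkov--Sachse supermanifolds are equivalent to Berezin--Kostant--Leites supermanifolds. We determine the exact range of this theorem. It holds in every characteristic, and the model spaces which can serve as targets are precisely the products $\K^{\Gamma|q}$, where the set $\Gamma$ of even coordinates is arbitrary and the number $q$ of odd coordinates is finite. We also determine the exact range when continuity conditions are imposed on morphisms of ringed spaces. This yields a description by scalar structure sheaves of all real or complex locally convex supermanifolds. Finally, we show that DeWitt--Tuynman and Molotkov--Sachse supermanifolds are equivalent for every $\K$ and all Hausdorff model spaces, without any locally $k_\omega$ hypothesis.
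\end{abstract}

\maketitle

\section{Introduction}

There are three established ways to define a smooth supermanifold. For Berezin, Leites and Kostant \cite{leites,kostant}, it is a space with a sheaf of superalgebras. For DeWitt \cite{dewitt} and Tuynman \cite{tuynman}, it is a set with coordinates in a Grassmann algebra on infinitely many generators. For Schwarz \cite{schwarz} and Voronov \cite{voronov}, it is a functor on the finitely generated Grassmann algebras. Molotkov \cite{molotkov} and Sachse \cite{sachse} have made the third definition the basis of a theory in infinite dimensions.

Alldridge and Laubinger \cite{AL} used the calculus of Bertram--Gl\"ockner--Neeb \cite{BGN} to formulate all three definitions over a non-discrete Hausdorff topological field of characteristic zero. Their main theorem identifies Berezin--Kostant--Leites supermanifolds with the \emph{finite-dimensional} Molotkov--Sachse supermanifolds. They also identify DeWitt--Tuynman and Molotkov--Sachse supermanifolds when the field and the model spaces are \emph{locally $k_\omega$}. This condition excludes all infinite-dimensional Banach spaces, and they suggest that the limitation is inherent in DeWitt's approach. In this paper, we remove the hypothesis on the characteristic and the locally $k_\omega$ hypothesis, and we replace finite dimension by a necessary and sufficient condition.

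\smallskip\noindent
Several other works bear on these questions. Sch\"utt \cite{schuett} has given a detailed account of real locally convex supermanifolds in the functorial approach. He notes that the combinatorial formulae of the theory do not allow for positive characteristic, and indicates ways around this. Bertram and Souvay \cite{BS} construct Weil functors of ordinary manifolds in any characteristic. Finite-dimensional \emph{analytic} supermanifolds are also studied in positive characteristic, see \emph{e.g.}~\cite{masuoka}.

As to ringed spaces in infinite dimensions, Alldridge \cite{alldridge} describes locally convex supermanifolds as functored spaces in the sense of Douady. That is, he replaces the structure sheaf by the sheaves of maps into all model spaces. Jask\'olski \cite{jaskolski} extends Kostant's coalgebras to the Fr\'echet setting. The result closest to ours is due to Egeileh and Wurzbacher \cite{EW}. They show that the sheaf of scalar functions does determine the smooth maps between \emph{ordinary} real manifolds, for a class of model spaces containing the Fr\'echet spaces. There, a morphism of ringed spaces is just a map of the underlying sets. In the presence of nilpotents, morphisms also detect point derivations of the structure sheaf, and it is well known that these need not come from vectors of the model space \cite[\S~28]{KM}.

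\smallskip\noindent
To state our results, fix a non-discrete Hausdorff topological field $\K$ \emph{of any characteristic}. A graded Hausdorff topological vector space $E$ defines the functor $\ul E(\lambda)=(E\otimes\lambda)_0$ on Grassmann algebras. A Molotkov--Sachse supermanifold $\cM$ is a functor glued from open subfunctors of such $\ul E$, and we call the spaces $E$ its model spaces. The smooth natural transformations with values in the functor $\lambda\mapsto\lambda$ form a sheaf of superalgebras $\cO_\cM$ on $\cM(\K)$. We obtain a functor $\Phi(\cM)=(\cM(\K),\cO_\cM)$ to graded ringed spaces, and the problem is to understand the maps
\begin{equation}\label{eq:phi}
	\Phi:\Hom(\cM,\cN)\to\Hom(\Phi\cM,\Phi\cN)\ .
\end{equation}
For a set $\Gamma$ and an integer $q\sge0$, let $\K^{\Gamma|q}$ be the space with even part $\K^\Gamma$ and odd part $\K^q$, in the product topology. The following statements summarise Theorems \ref{th:main}, \ref{th:bkl}, \ref{th:lc} and \ref{th:dewitt}.

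\begin{ThA}
The map \eqref{eq:phi} is bijective for all $\cM$ if and only if every model space of $\cN$ is isomorphic to some $\K^{\Gamma|q}$. The category of these supermanifolds is equivalent to the category of graded ringed spaces which are locally of the form $(U,\cC^\infty_U\otimes\bigwedge\K^q)$, where $U\subset\K^\Gamma$ is open.
\end{ThA}

For finite $\Gamma$ and characteristic zero, the second assertion is the main theorem of \cite{AL}. Observe the asymmetry: it remains true for $\reals^{\mathbb N|0}$, but fails for the same space with odd parity.

To reach other model spaces, one has to restrict the morphisms of ringed spaces. We give the algebras of sections the topology of pointwise convergence of all iterated difference quotients. In characteristic zero, this is simply convergence at every Grassmann-valued point. We call a morphism \emph{continuous} if it is continuous on sections, and \emph{regular} if in addition it preserves equicontinuous sets of sections (Definition \ref{def:regular}).

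\begin{ThB}
The map \eqref{eq:phi} is a bijection onto the regular morphisms for all $\cM$ if and only if the model spaces of $\cN$ are polar; for $\K=\reals$ or $\cplxs$, this means locally convex. It is a bijection onto the continuous morphisms for all $\cM$ if and only if they carry their weak topologies. For real or complex supermanifolds modelled on metrisable locally convex spaces, it is a bijection onto the continuous morphisms.
\end{ThB}

In particular, Banach and Fr\'echet supermanifolds form full subcategories of the category of graded ringed spaces with topologised algebras of sections.

\begin{ThC}
The category of DeWitt--Tuynman supermanifolds over $\K$, with arbitrary graded Hausdorff model spaces, is equivalent to the category of all Molotkov--Sachse supermanifolds over $\K$.
\end{ThC}

Here, Tuynman-smooth maps are defined by difference quotients as in \cite{AL}, with the increments taken to be homogeneous (see Remark \ref{rem:tuynman}).

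\smallskip\noindent
A few words on the proofs. The factorials in the Taylor formulae of \cite{AL} can be avoided by means of the classical divided powers on an exterior algebra. The positive half of Theorem A then follows from the usual argument with Hadamard's lemma, because smooth functions on $\K^\Gamma$ depend locally on finitely many coordinates. For the converse, morphisms from $\K^{0|2}$ force a model space to be the algebraic dual of its topological dual, and one further morphism determines its topology. Infinitely many odd coordinates are excluded by a function without constant or linear term which does not lie in the square of the maximal ideal. For Theorem B, we show that polynomials are dense among the sections. Finally, the locally $k_\omega$ hypothesis enters \cite{AL} through the direct limit topology on the infinite Grassmann algebra. Our proof of Theorem C does not use that topology.

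\smallskip\noindent
Section \ref{sec:smooth} develops the local theory over a base ring. Theorems A and B are proved in Section \ref{sec:ringed}, and Theorem C in Section \ref{sec:dewitt}. Since \cite{AL} assumes characteristic zero for the most part, we prove what we need of its local theory.

\section{Smooth functor morphisms in any characteristic}\label{sec:smooth}

In this section, $R$ is a commutative unital Hausdorff topological ring whose units are dense. No integer is assumed to be invertible in $R$.

\subsection{Grassmann algebras and superdomains}

\begin{Par}\label{par:bgn}
Let $X,Y$ be Hausdorff topological $R$-modules and $U\subset X$ be open. Put $U^{[1]}=\{(x,v,t)\in U\times X\times R\mid x+vt\in U\}$. A continuous map $f:U\to Y$ is $\cC^1$ \emph{over $R$} if
\[
	f(x+vt)-f(x)=f^{[1]}(x,v,t)\,t
\]
for a continuous map $f^{[1]}:U^{[1]}\to Y$. This map is unique, since the units are dense. We call $f$ \emph{smooth over $R$} if all the iterated difference quotients $f^{[k+1]}=(f^{[k]})^{[1]}$ exist, where $f^{[0]}=f$.

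We use the following facts from \cite{BGN}. The derivative $df(x)v=\partial_vf(x)=f^{[1]}(x,v,0)$ is $R$-linear in $v$. Continuous multilinear maps and composites of smooth maps are smooth, and the chain rule holds. For smooth $f$, the expression $\partial_{v_1}\dotsm\partial_{v_k}f(x)$ is smooth in all arguments, and it is multilinear and symmetric in the $v_i$ \cite[Lemma 4.8]{BGN}. If $R$ is a topological field, then smoothness is a local property \cite[Lemma 4.9]{BGN}. It is immediate that a map into a product is smooth if its components are.
\end{Par}

\begin{Par}
Let $\lambda^n$ be the exterior algebra over $R$ on $\theta_1,\dotsc,\theta_n$, with its basis $\theta_I$, $I\subset\{1,\dotsc,n\}$. Let $\Lambda$ be the category of these algebras and their even unital morphisms. We write $\lambda=\lambda_0\oplus\lambda_1=R\oplus\lambda^+$, where $\lambda^+$ is the ideal generated by the $\theta_i$. Odd elements have square zero, even if $2$ is not invertible. Thus, the morphisms of $\Lambda$ are the substitutions of arbitrary odd elements for the generators.

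A \emph{graded module} is a product $E=E_0\oplus E_1$ of two Hausdorff topological $R$-modules, and $\Pi E$ is $E$ with the opposite grading. We consider $E\otimes\lambda=\prod_IE\theta_I$ as a right $\lambda$-module with the product topology, and set $\ul E(\lambda)=(E\otimes\lambda)_0$. The coefficient of $1$ in $z\in\ul E(\lambda)$ is its \emph{body}. A \emph{superdomain} is a functor $\cU=\ul E_U:\Lambda\to\Top$ of the form
\[
	\cU(\lambda)=U+(E\otimes\lambda^+)_0\ ,\quad U\subset E_0\ \text{open}\ .
\]
An element of $\lambda_0$ with invertible body is a unit, so \ref{par:bgn} applies over the ring $\lambda_0$. The sets $\cU(\lambda)^{[1]}$, formed over $\lambda_0$, constitute a superdomain $\cU^{[1]}$ in $E^{[1]}=E\times E\times R$.
\end{Par}

\begin{Defn}
Let $f:\cU\Rightarrow\ul F$ be a natural transformation, where $\cU=\ul E_U$. It is \emph{smooth}, or a \emph{morphism}, if every $f_\lambda$ is smooth over $\lambda_0$. It is \emph{supersmooth} if every $f_\lambda$ is smooth over $R$ and all the derivatives $df_\lambda(z)$ are $\lambda_0$-linear. We often omit the subscript $\lambda$.

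A \emph{skeleton} is a sequence of maps $\vphi_k:U\times E_1^k\to F_{k\bmod2}$, $k\sge0$, smooth over $R$, such that every $\vphi_k(x)$ is multilinear and vanishes whenever two of its arguments coincide.
\end{Defn}

If $f$ is smooth, then $f^{[1]}$ is again natural: the required identity is clear for invertible $t$, and extends by continuity. So the morphisms are the $\cC^\infty_{MS}$ morphisms of \cite{AL}. Supersmoothness is the original condition of Molotkov and Sachse.

\subsection{Skeletons without denominators}

Skeletons are due to Molotkov. For $\mathbb Q$-algebras, the following theorem is contained in \cite[\S\S~2.3, 3.1]{AL}. For the purely even case in any characteristic, compare \cite{BS}.

\begin{Th}\label{th:skeleton}
A natural transformation $f:\cU\Rightarrow\ul F$ is smooth if and only if it is supersmooth. The equation
\begin{equation}\label{eq:skeleton}
	f\Bigl(x+\sum_{i=1}^nv_i\theta_i\Bigr)=\sum_{I=\{i_1<\dotsb<i_k\}}\vphi_k(x)(v_{i_1},\dotsc,v_{i_k})\,\theta_I\qquad(x\in U,\ v_i\in E_1)
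\end{equation}
sets up a bijection between morphisms $\cU\Rightarrow\ul F$ and skeletons.
\end{Th}

The proof rests on three lemmas. The first is a form of the exact first order expansion of \cite[\S~2.3]{AL}.

\begin{Lem}\label{lem:odd}
Let $f$ be supersmooth. There is a supersmooth transformation $\delta f:\cU\times\ul{\Pi E}\Rightarrow\ul{\Pi F}$ such that
\[
	f(z+wt)-f(z)=\delta f(z,w)\,t=df(z)(wt)
\]
for all $z\in\cU(\lambda)$, $w\in(E\otimes\lambda)_1$ and $t\in\lambda_1$.
\end{Lem}

\begin{proof}
Adjoin a generator $\theta$ to $\lambda$. By naturality for $\theta\mapsto0$, we have $f(z+w\theta)=f(z)+\delta f(z,w)\theta$ for a unique $\delta f(z,w)\in(F\otimes\lambda)_1$. Uniqueness shows that $\delta f$ is natural. It is supersmooth, because $(\delta f)_\lambda$ is the composite of $f_{\lambda[\theta]}$ with two continuous $\lambda_0$-linear maps. Substituting $st$ for $\theta$, where $s\in R$, gives $f(z+swt)=f(z)+s\,\delta f(z,w)t$. Now set $s=1$, respectively differentiate at $s=0$.
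\end{proof}

\begin{Lem}\label{lem:unique}
A supersmooth $f$ satisfies \eqref{eq:skeleton} for a unique skeleton, and this skeleton determines $f$.
\end{Lem}

\begin{proof}
We must take for $\vphi_k(x)(v_1,\dotsc,v_k)$ the coefficient of $\theta_1\dotsm\theta_k$ in $f(z)$, where $z=x+\sum_{i\sle k}v_i\theta_i$. Then \eqref{eq:skeleton} follows by naturality. The map $\vphi_k$ is smooth, and it is linear in each $v_i$ by Lemma \ref{lem:odd}. If $v_i=v_j$ for some $i\neq j$, then $z$ is the image of a point of $\cU(\lambda^{k-1})$ under a substitution which is linear in the generators. Hence $f(z)$ has no term of degree $k$.

It remains to show that $f=0$ if all $\vphi_k$ vanish. By \eqref{eq:skeleton} and naturality, $f_\lambda$ then vanishes on $U+E_1\otimes\lambda_1$. Suppose that it vanishes on $U+N$, for some submodule $N\subset(E\otimes\lambda^+)_0$. Then $df(z)u=0$ for $z\in U+N$ and $u\in E_0$. If $|I|>0$ is even, Lemma \ref{lem:odd} and $\lambda_0$-linearity give
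\[
	f(z+u\theta_I)=f(z)+df(z)(u)\,\theta_I=0\ .
\]
So we may replace $N$ by $N+E_0\theta_I$. After finitely many steps, $f_\lambda=0$.
\end{proof}

\begin{Lem}\label{lem:exist}
Every skeleton belongs to a supersmooth transformation.
\end{Lem}

\begin{proof}
Let $S=\mathrm{Sym}(E_0)\otimes\bigwedge E_1$, with its natural parity. Give $S\otimes\lambda$ the product $(s\otimes a)(s'\otimes a')=ss'\otimes aa'$, without signs. Its even part is commutative. For $n=\sum_{I\neq\varnothing}v_I\theta_I\in(E\otimes\lambda^+)_0$, define
\[
	e(n)=\prod\nolimits_I(1+v_I\theta_I)\in(S\otimes\lambda)_0\ .
\]
Since $\theta_I^2=0$, we have $e(n+n')=e(n)e(n')$.

We claim that $e$ commutes with every morphism $\alpha$ of $\Lambda$. It suffices to consider $n=v\theta_I$. So we have to show $e(vb)=1+vb$ for $b=\alpha(\theta_I)=\sum_Jb_J\theta_J$. If $v$ is odd, this follows from $v^2=0$. If $v$ is even, then $e(vb)=\sum_kv^k\sigma_k$, where $\sigma_k$ is the $k$th elementary symmetric function of the commuting elements $b_J\theta_J$. In this case $b=\xi\eta$ with $\xi,\eta$ odd. To see that $\sigma_k=0$ for $k\sge2$, we may replace the coefficients of $\xi$ and $\eta$ by indeterminates over $\mathbb Z$. The Grassmann algebra is then torsion-free, and $k!\,\sigma_k=(\xi\eta)^k=0$. The claim follows.

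Given a skeleton $(\vphi_k)$ and $x\in U$, define an even linear map $D(x):S\to F$ by
\[
	D(x)(u_1\dotsm u_mv_1\dotsm v_k)=\partial_{u_1}\dotsm\partial_{u_m}\vphi_k(x)(v_1,\dotsc,v_k)\qquad(u_i\in E_0,\ v_j\in E_1)\ ,
\]
the derivatives being taken in $x$. Extend it $\lambda$-linearly, and set
\begin{equation}\label{eq:exp}
	f_\lambda(x+n)=D(x)\bigl(e(n)\bigr)\ .
\end{equation}
Then $f$ is natural and satisfies \eqref{eq:skeleton}. Each coefficient of $f_\lambda(x+n)$ is a finite signed sum of derivatives of the $\vphi_k$, evaluated at $x$ and at coefficients of $n$. So $f_\lambda$ is smooth over $R$. Finally,
\[
	df_\lambda(x+n)(w)=D(x)\bigl(w\,e(n)\bigr)\quad\text{for all }w\in\ul E(\lambda)\ .
\]
Indeed, for $w\in E_0$ this holds by the definition of $D$. For $w=v\theta_I$ with $I\neq\varnothing$, it follows from $e(n+sw)=(1+sw)e(n)$, $s\in R$. The right hand side is $\lambda_0$-linear in $w$.
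\end{proof}

\begin{proof}[Proof of Theorem \ref{th:skeleton}]
A smooth transformation is supersmooth, by \ref{par:bgn} applied over $\lambda_0$ and restriction of scalars. In view of the lemmas, only the converse remains.

Let $f$ be supersmooth, with skeleton $(\vphi_k)$. By the chain rule, $h(z,v,t)=f(z+vt)-f(z)$ is supersmooth on $\cU^{[1]}$. Its skeleton at $(x,u,t)\in U^{[1]}$, evaluated on the odd vectors $(a_i,b_i)\in E_1\times E_1$, $1\sle i\sle k$, is
\[
	\vphi_k(x+ut)(a+bt)-\vphi_k(x)(a)=\gamma_k\,t\ ,\quad\text{where}\quad\gamma_k=\vphi_k^{[1]}\bigl((x,a),(u,b),t\bigr)\ .
\]
The map $\gamma_k$ is smooth. It is multilinear and alternating in the pairs $(a_i,b_i)$ for invertible $t$, and hence for all $t$. By Lemma \ref{lem:exist}, $(\gamma_k)$ is the skeleton of a supersmooth $g:\cU^{[1]}\Rightarrow\ul F$. The supersmooth transformations $h$ and $g(z,v,t)\,t$ have the same skeleton, so they are equal by Lemma \ref{lem:unique}. Thus $f_\lambda$ is $\cC^1$ over $\lambda_0$, and $f^{[1]}=g$ is again supersmooth. By induction, $f$ is smooth.
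\end{proof}

\section{Comparison with ringed spaces}\label{sec:ringed}

In this section, $R=\K$ is a non-discrete Hausdorff topological field. In particular, $\K$ is infinite.

\subsection{The ringed space of a supermanifold}

\begin{Defn}
For a functor $\cM:\Lambda\to\Top$ and an open set $W\subset\cM(\K)$, let $\cM_W(\lambda)$ be the preimage of $W$ under the body map $\cM(\lambda)\to\cM(\K)$. An \emph{atlas} consists of a cover of $\cM(\K)$ by non-empty open sets $W_\alpha$ and natural isomorphisms of the $\cM_{W_\alpha}$ with superdomains, such that the changes of charts are smooth. The graded spaces in which these superdomains lie are the \emph{model spaces}. Functors with an equivalence class of atlases, and natural transformations which are smooth in charts, form the category $\SMan_{MS}$ of \emph{Molotkov--Sachse supermanifolds}.
\end{Defn}

Morphisms can be glued along open covers of $\cM(\K)$, because smoothness is local. Superdomains can be glued along a cocycle of isomorphisms, by gluing topological spaces for each $\lambda$; \emph{cf.}~\cite[\S~3.2]{AL}. Two points with the same body lie in a common chart, so all $\cM(\lambda)$ are Hausdorff if $\cM(\K)$ is. Hence everything below holds equally with or without the Hausdorff axiom.

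\begin{Par}\label{par:sheaf}
Identify the functor $\lambda\mapsto\lambda$ with $\ul{\K^{1|1}}$. The morphisms from $\cM_W$ to this functor form a superalgebra $\cO_\cM(W)$ under pointwise operations. This defines a sheaf, and a functor $\Phi\cM=(\cM(\K),\cO_\cM)$, $\Phi f=(f_\K,f^*)$, where $f^*h=h\circ f$. A morphism of graded ringed spaces is a pair $\psi=(\psi_0,\psi^*)$ of a continuous map and an even unital morphism of sheaves of $\K$-algebras.

Let $\gm_x\subset\cO_x$ be the ideal of germs $h$ with $h(x)=0$. Inversion is smooth on the units of $\lambda$, with the $\lambda_0$-linear derivative $b\mapsto-a^{-1}ba^{-1}$ at $a$. So germs outside $\gm_x$ are invertible, and evaluation at $x$ is the only algebra morphism $\cO_x\to\K$. It follows that
\begin{equation}\label{eq:local}
	(\psi^*h)(x)=h(\psi_0(x))\qquad(x\in\cM(\K))
\end{equation}
for every $\psi:\Phi\cM\to\Phi\cN$. It also follows that every algebra morphism $\cO_x\to\lambda^n$ annihilates $\gm_x^{n+1}$.

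By \eqref{eq:skeleton}, the product of functions corresponds to the exterior product of their skeletons. Therefore, Theorem \ref{th:skeleton} gives
\begin{equation}\label{eq:model}
	\cO_\cV\cong\cC^\infty_V\otimes\textstyle\bigwedge[\xi_1,\dotsc,\xi_q]\quad\text{for}\quad\cV=\ul{\K^{\Gamma|q}}_V\ ,
\end{equation}
where the $\xi_j$ are the odd coordinates. In particular, evaluation at $(\theta_1,\theta_2)$ identifies the algebra of functions on $\ul{\K^{0|2}}$ with $\lambda^2$. For $f:\ul{\K^{0|2}}\Rightarrow\cN$, the map $f^*$ is then evaluation at the point $f(\theta_1,\theta_2)\in\cN(\lambda^2)$.
\end{Par}

\begin{Defn}\label{def:regular}
A \emph{test map} on $\cO_\cM(W)$ is a map $T:h\mapsto(h\circ\phi)^{[k]}_\lambda$, where $\phi:\cU\Rightarrow\cM_W$ is a morphism from a superdomain, $k\sge0$ and $\lambda\in\Lambda$. Thus, $Th$ is a continuous map $\cU^{[k]}(\lambda)\to\lambda$. We give $\cO_\cM(W)$ the coarsest topology for which all the maps $h\mapsto Th(z)$ are continuous. It is Hausdorff. A subset $B\subset\cO_\cM(W)$ is \emph{equicontinuous} if, for every $T$, the family $TB$ is equicontinuous at every point.

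A morphism $\psi:\Phi\cM\to\Phi\cN$ is \emph{continuous} if all the maps $\psi^*:\cO_\cN(W)\to\cO_\cM(\psi_0^{-1}W)$ are. It is \emph{regular} if, in addition, they take equicontinuous sets to equicontinuous sets.
\end{Defn}

Every $\Phi f$ is regular, by definition. Both classes are closed under composition and under restriction to open subspaces. For a morphism $\phi$ of superdomains, we have
\[
	(h\circ\phi)^{[1]}(z,v,t)=h^{[1]}\bigl(\phi(z),\phi^{[1]}(z,v,t),t\bigr)\ .
\]
By iteration, $(h\circ\phi)^{[k]}$ is the composite of $h^{[k]}$ with a morphism independent of $h$. So if $\cM_W$ is a superdomain, then the test maps with $\phi=\id$ suffice.

\begin{Par}
Let $F$ be a graded Hausdorff topological vector space, and $F'=F_0'\oplus F_1'$ its continuous dual. For $B\subset F'$ and a $0$-neighbourhood $Z\subset\K$, consider the set of all $v\in F$ such that $\mu(v)\in Z$ for every $\mu\in B$. As $B$ runs through the finite (resp.~the equicontinuous) subsets of $F'$, these sets form a basis at $0$ of a graded vector space topology, coarser than the given one. We denote the resulting space by $F_\sigma$ (resp.~$F_\pi$). It is Hausdorff exactly if $F'$ separates points.

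We call $F$ \emph{weak} if $F=F_\sigma$. Borrowing a term from non-archimedean functional analysis, we call it \emph{polar} if $F=F_\pi$. By the bipolar theorem, a real or complex space is polar if and only if it is locally convex.

Each $\mu\in F'$ defines a function $\mu\otimes\id$ on $\ul F$, which we again denote by $\mu$. Let $\cP$ be the unital algebra generated by these functions. Its elements will be called \emph{polynomials}.
\end{Par}

We can now state the comparison theorem in full.

\begin{Th}\label{th:main}
Let $\cN\in\SMan_{MS}$. The map $\Phi:\Hom(\cM,\cN)\to\Hom(\Phi\cM,\Phi\cN)$ is, for every $\cM\in\SMan_{MS}$,
\begin{enumerate}
	\item injective if and only if the dual of every model space of $\cN$ separates points;
	\item a bijection onto the regular morphisms if and only if every model space of $\cN$ is polar;
	\item a bijection onto the continuous morphisms if and only if every model space of $\cN$ is weak;
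	\item bijective if and only if every model space of $\cN$ is isomorphic to $\K^{\Gamma|q}$, for some set $\Gamma$ and some integer $q\sge0$.
\end{enumerate}
\end{Th}

We prove the local statements in the next three subsections, and assemble them in Section \ref{sec:global}. Throughout, $\cU=\ul E_U$ and $\cV=\ul F_V$ are superdomains.

\subsection{Products of lines as model spaces}

\begin{Prop}\label{prop:product}
If $F=\K^{\Gamma|q}$, then every morphism $\psi:\Phi\cU\to\Phi\cV$ is of the form $\Phi f$.
\end{Prop}

We need two lemmas. The first is well known for $\K=\reals$.

\begin{Lem}\label{lem:finite}
Let $V\subset\K^\Gamma$ be open, $x\in V$, and $g:V\to\K$ be $\cC^1$. On some neighbourhood of $x$, $g$ depends only on finitely many coordinates.
\end{Lem}

\begin{proof}
Choose a $0$-neighbourhood $Z\subset\K$ with $1\notin Z\cdot Z$. Since $g^{[1]}(x,0,0)=0$, there is a neighbourhood $N\times N'\times T\subset V^{[1]}$ of $(x,0,0)$ which $g^{[1]}$ maps into $Z$. We may assume that $N$ and $N'$ are products of open sets, all equal to $\K$ outside a finite set $\Gamma_0\subset\Gamma$. Let $L\subset N'$ be the subspace of vectors whose coordinates in $\Gamma_0$ vanish.

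Suppose that $c=g(y+w)-g(y)\neq0$ for some $y\in N$ and $w\in L$. As $\K$ is not discrete, there is a non-zero $t\in T\cap cZ$. Then both $c/t=g^{[1]}(y,w/t,t)$ and $t/c$ belong to $Z$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:hadamard}
Let $F=\K^{\Gamma|q}$, with coordinates $y_\gamma,\xi_j$, and $x\in V$. The ideal $\gm_x$ is generated by the $y_\gamma-x_\gamma$ and the $\xi_j$. Hence, for every $N$, each germ is congruent modulo $\gm_x^N$ to a polynomial of degree $<N$ in these generators.
\end{Lem}

\begin{proof}
By \eqref{eq:model}, it suffices to consider the germ of a function $g\in\cC^\infty_V$. By Lemma \ref{lem:finite}, we may regard $g$ as a smooth function of $y_1,\dotsc,y_r$, defined on a product of open sets. If $\mathbf e_j$ denotes the standard basis of $\K^r$, then
\[
	g(y)-g(x)=\sum_{j=1}^r(y_j-x_j)\,g^{[1]}\bigl((y_1,\dotsc,y_{j-1},x_j,\dotsc,x_r),\mathbf e_j,y_j-x_j\bigr)\ .
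\]
This proves the first assertion. The second follows by induction on $N$, using $\cO_x=\K\oplus\gm_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
We have $\ul F(\lambda)=\lambda_0^\Gamma\times\lambda_1^q$. So the functions $\psi^*y_\gamma$ and $\psi^*\xi_j$ are the components of a morphism $f:\cU\Rightarrow\ul F$. By \eqref{eq:local}, $f_\K=\psi_0$, so that $f$ takes values in $\cV$.

Let $z\in\cU(\lambda^n)$ have the body $x$. The algebra morphisms $h\mapsto(\psi^*h)(z)$ and $h\mapsto h(f(z))$ from $\cO_{\psi_0(x)}$ to $\lambda^n$ agree on the coordinates, and both annihilate $\gm_{\psi_0(x)}^{n+1}$. By Lemma \ref{lem:hadamard}, they are equal. Since $z$ was arbitrary, $\psi^*=f^*$.
\end{proof}

\subsection{Continuous morphisms of ringed spaces}

\begin{Prop}\label{prop:cont}
Let $\psi:\Phi\cU\to\Phi\cV$ be continuous. Then $\psi$ is of the form $\Phi f$ in each of the following cases:
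\begin{enumerate}
	\item $F$ is weak;
	\item $F$ is polar and $\psi$ is regular;
	\item $\K=\reals$ or $\cplxs$, $E$ is metrisable and $F$ is locally convex.
\end{enumerate}
\end{Prop}

Hadamard's lemma is not available here, and we replace it by a density statement. The underlying point is that the continuous functionals on sections are distributions with finite support. Their use in supergeometry goes back to Kostant \cite{kostant}; see also \cite{jaskolski}.

\begin{Lem}\label{lem:order}
For any $z\in\cV^{[k]}(\lambda)$, there are a finite set $Y\subset V$ and an integer $N$ with the following property: if the germ of $h\in\cO_\cV(V)$ lies in $\gm_y^N$ for every $y\in Y$, then $h^{[k]}(z)=0$.
\end{Lem}

\begin{proof}
We use induction on $k$, for all $\cV$ simultaneously. For $k=0$, see \ref{par:sheaf}. For the inductive step, write $h^{[k+1]}=(h^{[1]})^{[k]}$. It suffices to show the following, for $y'=(y,u,s)\in V^{[1]}$: if the germs of $h$ lie in $\gm_y^{N+1}$ and in $\gm_{y+us}^{N+1}$, then the germ of $h^{[1]}$ lies in $\gm_{y'}^N$.

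If $s\neq0$, this follows from the formula $h^{[1]}(z,v,t)=(h(z+vt)-h(z))t^{-1}$, which is valid near $y'$. If $s=0$, then $W^{[1]}$ is a neighbourhood of $y'$ for every open neighbourhood $W$ of $y$. So $h\mapsto h^{[1]}$ induces a linear map $\cO_y\to\cO_{y'}$. By the product rule
\[
	(gh)^{[1]}(z,v,t)=g^{[1]}(z,v,t)\,h(z+vt)+g(z)\,h^{[1]}(z,v,t)\ ,
\]
it takes $\gm_y^{N+1}$ into $\gm_{y'}^N$.
\end{proof}

\begin{Lem}\label{lem:dense}
If $F'$ separates points, then the polynomials are dense in $\cO_\cV(V)$.
\end{Lem}

\begin{proof}
Let $h\in\cO_\cV(V)$, and let $z_i$ be finitely many points of the functors $\cV^{[k_i]}$. We shall find $b\in\cP$ with $b^{[k_i]}(z_i)=h^{[k_i]}(z_i)$ for all $i$.

The vectors occurring in the $z_i$ lie in a finite-dimensional graded subspace $G\subset F$. Since $F'$ separates points, every linear form on $G$ extends to an element of $F'$. Hence $G$ is topologically isomorphic to some $\K^{r|q}$, and polynomials on $G$ extend to $F$. Difference quotients commute with restriction to $\ul G$, so we may assume $F=G$.

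Choose $Y$ and $N$ as in Lemma \ref{lem:order}, for all $z_i$ at once. By Lemma \ref{lem:hadamard}, there are $b_y\in\cP$ with $h\equiv b_y$ modulo $\gm_y^N$, for $y\in Y$. Let $l_y$ be an even polynomial which has the value $1$ at $y$ and $0$ at the other points of $Y$. Then $c_y=1-(1-l_y^N)^N$ is congruent to $1$ modulo $\gm_y^N$, and it lies in $\gm_{y'}^N$ for $y'\in Y\setminus\{y\}$. Take $b=\sum_yc_yb_y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
In all three cases, $F'$ separates points. For $\mu\in F'$ we have $\mu^{[k]}=\mu\circ\iota^{[k]}$, where $\iota:\cV\Rightarrow\ul F$ is the inclusion. Hence the map $F'\to\cO_\cV(V)$ is continuous for the topology of pointwise convergence on $F'$, and it preserves equicontinuous sets.

Fix $z\in\cU^{[k]}(\lambda)$. Each coefficient of $(\psi^*\mu)^{[k]}(z)\in\lambda$ is then a linear form in $\mu$ which is continuous for pointwise convergence. Such a form omits the value $1$ on some $0$-neighbourhood. So it vanishes on the annihilator of a finite subset of $F$, and is therefore evaluation at a vector of $F$. Thus, there is a unique $f^k(z)\in F\otimes\lambda$ such that
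\begin{equation}\label{eq:fk}
	\mu\bigl(f^k(z)\bigr)=(\psi^*\mu)^{[k]}(z)\quad\text{for all }\mu\in F'\ .
\end{equation}
It is even, since $\psi^*$ is. By \eqref{eq:fk}, the $f^k$ are natural, they are continuous as maps into $\ul{F_\sigma}(\lambda)$, and
\begin{equation}\label{eq:fkdiff}
	f^k(z+vt)-f^k(z)=f^{k+1}(z,v,t)\,t\ .
\end{equation}

We claim that the $f^k$ are continuous as maps into $\ul F(\lambda)$. In case (i), there is nothing to prove. In case (ii), the family $(\mu\circ f^k)_{\mu\in B}$ is equicontinuous for every equicontinuous $B\subset F'$, by \eqref{eq:fk} and regularity. This says that $f^k$ is continuous into $\ul{F_\pi}(\lambda)$.

In case (iii), we use Mackey's theorem that weakly bounded subsets of a locally convex space are bounded, as is done in \cite{KM,EW}. The space $\cU^{[k]}(\lambda)$ is open in a metrisable vector space. So every sequence converging to $z$ has a subsequence of the form $z+v_j/j$, where $v_j\to0$. The sequence $f^{k+1}(z,v_j,1/j)$ converges weakly, and is thus bounded. By \eqref{eq:fkdiff}, $f^k(z+v_j/j)\to f^k(z)$. This proves the claim.

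It follows that $f=f^0$ is a morphism $\cU\Rightarrow\ul F$. By \eqref{eq:local} and \eqref{eq:fk}, $f_\K=\psi_0$, so $f$ takes values in $\cV$. For every open $W\subset V$, the algebra morphisms $f^*$ and $\psi^*$ are continuous on $\cO_\cV(W)$, and they agree on polynomials. By Lemma \ref{lem:dense}, applied to $\cV_W$, they are equal.
\end{proof}

\begin{Rem}\label{rem:pointwise}
In characteristic zero, the topology on $\cO_\cM(W)$ is that of pointwise convergence on the sets $\cM_W(\lambda)$. Indeed, a point $z\in\cU^{[k]}(\lambda)$ involves only finitely many vectors, so in evaluating a test map we may assume that $\cU$ is modelled on some $\K^{r|q}$. By Lemmas \ref{lem:hadamard} and \ref{lem:order}, $Th(z)$ then depends linearly on finitely many Taylor coefficients of $h\circ\phi$. In characteristic zero, these are multiples of derivatives $\partial_{u_1}\dotsm\partial_{u_m}\vphi_l(y)(v_1,\dotsc,v_l)$ of its skeleton. By \eqref{eq:exp}, such a derivative is the top coefficient of the value of $h\circ\phi$ at $y+\sum_iu_i\theta_{2i-1}\theta_{2i}+\sum_jv_j\theta_{2m+j}$.
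\end{Rem}

\subsection{Necessity of the conditions}

\begin{Par}
Fix $x\in V$, and put $\tau_0=\theta_1\theta_2$ and $\tau_1=\theta_1$. For a germ $h\in\cO_x$ with skeleton $(\vphi_k)$, define $d_xh\in F'$ to be $d\vphi_0(x)$ on $F_0$ and $\vphi_1(x)$ on $F_1$. By \eqref{eq:exp},
\begin{equation}\label{eq:dx}
	h(x+v\tau_p)=h(x)+d_xh(v)\,\tau_p\qquad(v\in F_p,\ p=0,1)\ .
\end{equation}
So $d_x$ is even, $d_x(gh)=g(x)d_xh+h(x)d_xg$, and $d_x\mu=\mu$ for $\mu\in F'$. In particular, $d_x$ induces a surjection $\gm_x/\gm_x^2\to F'$.
\end{Par}

\begin{Prop}\label{prop:necessary}
Let $V\neq\varnothing$.
\begin{enumerate}
	\item If $\Phi$ is injective on $\Hom(\ul{\K^{0|2}},\cV)$, then $F'$ separates points.
	\item Let $F'$ separate points. If every regular (resp.~continuous) morphism $\Phi\cU\to\Phi\cV$, for every superdomain $\cU$, is of the form $\Phi f$, then $F$ is polar (resp.~weak).
	\item Let $F'$ separate points. If every morphism $\Phi\ul{\K^{0|2}}\to\Phi\cV$ is of the form $\Phi f$, then $F_\sigma\cong\K^{\Gamma|q}$ with $q$ finite.
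\end{enumerate}
\end{Prop}

The finiteness of $q$ will come from the next lemma. It is an exterior algebra analogue of an example of de~Smit and Lenstra, concerning the completion of a polynomial ring in infinitely many variables \cite[Tag 05JA]{stacks}.

\begin{Lem}\label{lem:exotic}
If $F_1'$ is infinite-dimensional, then there is $h\in\gm_x\setminus\gm_x^2$ with $d_xh=0$.
\end{Lem}

\begin{proof}
Let $d\sge2$, and choose $n=n_d$ so large that
\[
	2d\sum_{0<j<d}\binom nj<\binom nd\ .
\]
Let $a_1,b_1,\dotsc,a_d,b_d$ range over $(\lambda^n)^+$. The component of degree $d$ of $\sum_ia_ib_i$ depends polynomially on the coefficients of the $a_i,b_i$ in degrees $1,\dotsc,d-1$. By the choice of $n$, its $\binom nd$ coefficients are algebraically dependent polynomials. As $\K$ is infinite, there is therefore an element $\omega_d(\theta_1,\dotsc,\theta_n)$ of degree $d$ which does not occur as such a component.

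Choose linearly independent $\xi_1,\xi_2,\dotsc\in F_1'$. Then $\vphi_d=\omega_d(\xi_1,\dotsc,\xi_{n_d})$ is a continuous alternating $d$-form on $F_1$. Let $h$ be the function with the constant skeleton $(0,0,\vphi_2,\vphi_3,\dotsc)$. Clearly, $h(x)=0$ and $d_xh=0$.

Suppose that $h=\sum_{i=1}^rg_ih_i$ with $g_i,h_i\in\gm_x$. Take $d\sge\max(r,2)$, and $v_j\in F_1$ with $\xi_i(v_j)=\delta_{ij}$ for $i,j\sle n_d$. Let $z=x+\sum_{j\sle n_d}v_j\theta_j$. By \eqref{eq:skeleton}, the component of degree $d$ of $h(z)=\sum_ig_i(z)h_i(z)$ is $\omega_d$. Since $g_i(z)$ and $h_i(z)$ have zero body, this contradicts the choice of $\omega_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
Fix $x\in V$, and let $\zeta_1,\zeta_2$ be the coordinates on $\K^{0|2}$.

(i). If $F'$ does not separate points, then it annihilates some homogeneous $v\neq0$. Consider the morphism $\ul{\K^{0|2}}\Rightarrow\cV$ given by $x+v\zeta_1\zeta_2$ if $v$ is even, and by $x+v\zeta_1$ if $v$ is odd. By \eqref{eq:dx}, it has the same image under $\Phi$ as the constant morphism $x$.

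(ii). Let $\rho=\pi$ (resp.~$\rho=\sigma$), and $\cU=\ul{F_\rho\times\K^{0|2}}$. The formula $m(v,\zeta_1,\zeta_2)=v\zeta_1\zeta_2$ defines a morphism $m:\cU\Rightarrow\ul{F_\rho}$. Let $\psi_0$ be constant with value $x$, and set
\[
	\psi^*h=h(x)+d_xh\circ m
\]
for sections $h$ defined near $x$. This is even and unital. It is multiplicative by the product rule for $d_x$, since $(\zeta_1\zeta_2)^2=0$. So $\psi$ is a morphism $\Phi\cU\to\Phi\cV$.

For $k>0$, we have $(\psi^*h)^{[k]}=d_xh\circ m^{[k]}$. By \eqref{eq:dx}, $h\mapsto d_xh(v)$ is continuous for every $v$, and hence $\psi$ is continuous. Again by \eqref{eq:dx}, if $B$ is an equicontinuous set of sections, then $d_xB$ is equicontinuous on $F$, and therefore on $F_\pi$. Hence $\psi$ is regular if $\rho=\pi$.

By assumption, $\psi=\Phi f$ for some $f$. Then $\mu\circ f=\mu\circ(x+m)$ for all $\mu\in F'$, so $f=x+m$. In particular, for $v_0\in F_0$ and $v_1\in F_1$,
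\[
	f(v_0+v_1\theta_3,\theta_1,\theta_2)=x+v_0\theta_1\theta_2+v_1\theta_1\theta_2\theta_3\ .
\]
The continuity of $f_{\lambda^3}$ shows that the identity $F_\rho\to F$ is continuous. Thus $F=F_\rho$.

(iii). Let $\ell$ be a linear form on $\gm_x/\gm_x^2$ which vanishes on the part of parity $1-p$. Then
\[
	a(h)=h(x)+\ell\bigl(h-h(x)\bigr)\tau_p
\]
is an even algebra morphism $\cO_x\to\lambda^2$. It defines a morphism $\Phi\ul{\K^{0|2}}\to\Phi\cV$. By assumption and \ref{par:sheaf}, $a$ is evaluation at some $z\in\cV(\lambda^2)$. Applying $a$ to the elements of $F'$, we see that $z=x+v\tau_p$ with $v\in F_p$. Hence $\ell(h)=d_xh(v)$, by \eqref{eq:dx}.

Thus, every linear form on $\gm_x/\gm_x^2$ is given by $h\mapsto d_xh(v)$ for some $v\in F$. This has two consequences. First, $d_x$ is injective on $\gm_x/\gm_x^2$, so $q=\dim F_1'$ is finite by Lemma \ref{lem:exotic}. Second, every linear form on $F'$ is evaluation at a vector of $F$. Choose a basis of $F_0'$, indexed by a set $\Gamma$, and a basis of $F_1'$. Together, they define a linear bijection $F\to\K^{\Gamma|q}$, which is a homeomorphism for the weak topology on $F$.
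\end{proof}

\subsection{Equivalences of categories of supermanifolds}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{th:main}]
Each of the four conditions implies that the duals of the model spaces of $\cN$ separate points. In that case, let $\Phi f=\Phi g$. Then $f_\K=g_\K$, and in charts, $\mu\circ f=\mu\circ g$ for every continuous linear form $\mu$. So $f=g$.

Now assume the condition in (ii), (iii) or (iv), and let $\psi:\Phi\cM\to\Phi\cN$ be a morphism of the corresponding class. Cover $\cM(\K)$ by domains of charts which $\psi_0$ maps into domains of charts of $\cN$. On each of them, $\psi$ is induced by a morphism of superdomains, by Proposition \ref{prop:cont} or \ref{prop:product}. By injectivity, these morphisms agree on overlaps. They glue to a morphism $f$ with $\Phi f=\psi$.

Conversely, let $\cV$ be a chart of $\cN$. Morphisms into $\cV$ are the morphisms into $\cN$ whose underlying map takes values in $V$, and the same holds for ringed spaces. Moreover, the inclusion $\Phi\cV\to\Phi\cN$ is regular. So each of the four properties of $\Phi$ passes from $\cN$ to $\cV$. Parts (i) and (ii) of Proposition \ref{prop:necessary} now give necessity in (i)--(iii). In case (iv), they give $F=F_\sigma$, and part (iii) completes the proof.
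\end{proof}

\begin{Defn}
Let $\SMan_{MS}^{pr}$ be the full subcategory of $\SMan_{MS}$ of supermanifolds modelled on the spaces $\K^{\Gamma|q}$. Let $\SMan_{BKL}^{pr}$ be the full subcategory of graded $\K$-ringed spaces whose objects are locally isomorphic to $(U,\cC^\infty_U\otimes\bigwedge\K^q)$, with $U\subset\K^\Gamma$ open. Requiring all $\Gamma$ to be finite, we obtain the categories $\SMan_{MS}^{fd}$ and $\SMan_{BKL}$.
\end{Defn}

\begin{Th}\label{th:bkl}
Over any non-discrete Hausdorff topological field, $\Phi$ induces equivalences
\[
	\SMan_{MS}^{pr}\to\SMan_{BKL}^{pr}\quad\text{and}\quad\SMan_{MS}^{fd}\to\SMan_{BKL}\ .
\]
\end{Th}

\begin{proof}
The functors are well-defined by \eqref{eq:model}, and fully faithful by Theorem \ref{th:main} (iv). An object $X$ of the target category is covered by open subspaces $\Phi\cU_\alpha$, again by \eqref{eq:model}. By full faithfulness, the transition isomorphisms come from unique isomorphisms of superdomains, and these satisfy the cocycle condition. Gluing the $\cU_\alpha$ gives a supermanifold $\cM$ with $\Phi\cM\cong X$.
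\end{proof}

In the classical setting, a single test object decides whether \eqref{eq:phi} is always bijective.

\begin{Th}\label{th:lc}
Let $\K=\reals$ or $\cplxs$, and let $\cN$ have locally convex model spaces.
\begin{enumerate}
	\item For every $\cM$, $\Phi$ identifies $\Hom(\cM,\cN)$ with the set of regular morphisms $\Phi\cM\to\Phi\cN$.
	\item If $\cM$ has metrisable model spaces, then $\Phi$ identifies $\Hom(\cM,\cN)$ with the set of morphisms $\Phi\cM\to\Phi\cN$ which are continuous for pointwise convergence of sections at Grassmann-valued points.
	\item If every morphism $\Phi\ul{\K^{0|2}}\to\Phi\cN$ is of the form $\Phi f$, then $\cN\in\SMan_{MS}^{pr}$.
\end{enumerate}
In particular, $\SMan_{MS}^{pr}$ is the largest full subcategory of locally convex supermanifolds which contains $\ul{\K^{0|2}}$ and on which $\Phi$ is full.
\end{Th}

\begin{proof}
Statement (i) is a case of Theorem \ref{th:main} (ii). Statement (ii) follows from Proposition \ref{prop:cont} (iii) and Remark \ref{rem:pointwise}, by gluing as above.

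For (iii), let $F$ be a model space of $\cN$. By Proposition \ref{prop:necessary} (iii) and its proof, $F_\sigma\cong\K^{\Gamma|q}$, and every linear form on $F'$ is evaluation at a vector. Let $B\subset F'$ be equicontinuous, so that it is pointwise bounded. If $B$ contained a linearly independent sequence $(\mu_n)$, then some $v\in F$ would satisfy $\mu_n(v)=n$ for all $n$, which is impossible. So $B$ is a bounded subset of a finite-dimensional subspace of $F'$. It follows that $F=F_\pi=F_\sigma$.
\end{proof}

\section{DeWitt--Tuynman supermanifolds with arbitrary model spaces}\label{sec:dewitt}

\subsection{Tuynman-smoothness over a ring}

We return to a base ring $R$ as in Section \ref{sec:smooth}, and to arbitrary graded modules.

\begin{Par}
Let $\lambda^\infty=\bigcup_n\lambda^n$ and $E_\infty=(E\otimes\lambda^\infty)_0$. The \emph{DeWitt topology} on $E_\infty$ is pulled back from $E_0$ by the body map. Its open sets are the sets $U_\infty=\bigcup_n\ul E_U(\lambda^n)$, for $U\subset E_0$ open. We use no other topology on $E_\infty$.

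For $p=0,1$, put $E^\an p=E\times\Pi^pE\times\Pi^pR$. The points of $E^\an p_\infty$ are the triples $(z,v,t)$ with $z\in E_\infty$, $v\in(E\otimes\lambda^\infty)_p$ and $t\in\lambda^\infty_p$. Those for which $z$ and $z+vt$ lie in $U_\infty$ form a DeWitt-open set $U^\an p_\infty$.
\end{Par}

\begin{Defn}
A map $f:U_\infty\to F_\infty$ is of class $\cT^0$ if it is DeWitt-continuous and \emph{grounded}, \emph{i.e.}~$f(U)\subset F_0$. It is of class $\cT^{k+1}$ if it is of class $\cT^0$ and, for $p=0,1$, there is a map $f^\an p:U^\an p_\infty\to(\Pi^pF)_\infty$ of class $\cT^k$ such that
\begin{equation}\label{eq:tuynman}
	f(z+vt)-f(z)=f^\an p(z,v,t)\,t\ .
\end{equation}
It is \emph{Tuynman-smooth} if it is of class $\cT^k$ for all $k$.
\end{Defn}

\begin{Rem}\label{rem:tuynman}
In \cite[\S~4.1]{AL}, $v$ and $t$ are not required to be homogeneous. Some such convention is needed in order to iterate the definition: the set of all triples with $z,z+vt\in U_\infty$ is in general not `nilsaturated', as the domains there are required to be. Under the hypotheses of \cite{AL}, the comparison theorem stated there and Theorem \ref{th:tuynman} below describe the same class of maps. Note also that the $f^\an p$ are not assumed to be unique, and that no naturality is assumed of $f$.
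\end{Rem}

\begin{Th}\label{th:tuynman}
A map $f:U_\infty\to F_\infty$ is Tuynman-smooth if and only if its restrictions to the sets $\ul E_U(\lambda^n)$ form a morphism $\ul E_U\Rightarrow\ul F$.
\end{Th}

We first extract derivatives from a Tuynman-smooth map. Call $t\in\lambda^\infty$ \emph{infinitesimal} if it is homogeneous, its body is zero, and $t^2=0$.

\begin{Lem}\label{lem:tder}
For every Tuynman-smooth $f:U_\infty\to F_\infty$ and every $v\in E_p$, there is a unique Tuynman-smooth map $\nabla_vf:U_\infty\to(\Pi^pF)_\infty$ such that
\begin{equation}\label{eq:nabla}
	f(z+vt)=f(z)+\nabla_vf(z)\,t
\end{equation}
for all $z\in U_\infty$ and all infinitesimal $t$ of parity $p$. Moreover:
\begin{enumerate}
	\item for $x\in U$ and $v_i\in E_{p_i}$, the value $\nabla_{v_1}\dotsm\nabla_{v_k}f(x)$ lies in $F$, and it is smooth over $R$ as a function of $(x,v_1,\dotsc,v_k)$;
	\item for $u\in E_0$, we have $(\nabla_uf)|_U=\partial_u(f|_U)$ and $\nabla_u\nabla_vf=\nabla_v\nabla_uf$.
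\end{enumerate}
\end{Lem}

\begin{proof}
We begin with three observations, each proved by induction on $k$. Maps of class $\cT^{k+1}$ are of class $\cT^k$. If $f$ is of class $\cT^k$, then $f|_U$ is $\cC^k$ over $R$, its difference quotient being the restriction of $f^\an0$. Finally, the class $\cT^k$ is stable under composition with an affine map $A=L+c$, where $L$ is even, continuous and linear and $c\in E_0$: one takes $(f\circ A)^\an p=f^\an p\circ(A\times L\times\id)$.

Choose $f^\an p$ of class $\cT^1$, and let $t$ be infinitesimal of parity $p$. We have $(z,v,t)=(z,v,0)+(0,0,1)t$, and $(0,0,1)\in E^\an p$ has parity $p$. Hence $f^\an p(z,v,t)-f^\an p(z,v,0)$ is a left multiple of $t$. Since $t^2=0$,
\[
	f(z+vt)=f(z)+f^\an p(z,v,0)\,t\ .
\]
We may take for $t$ one generator, or a product of two, of arbitrarily large index. So this equation determines $D_pf(z,v)=f^\an p(z,v,0)$, independently of the choice of $f^\an p$. As $f^\an p$ can be chosen of any class $\cT^k$, the map $D_pf$ is Tuynman-smooth on $U_\infty\times(\Pi^pE)_\infty$. Put $\nabla_vf=D_pf(\cdot,v)$. This is Tuynman-smooth, and it is the only map satisfying \eqref{eq:nabla}.

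For (i), define Tuynman-smooth maps recursively by
\[
	D_{p_1\dotsm p_k}f(z,v_1,\dotsc,v_k)=D_{p_1}(D_{p_2\dotsm p_k}f)\bigl((z,v_2,\dotsc,v_k),(v_1,0,\dotsc,0)\bigr)\ .
\]
For affine maps as above, $D_p(g\circ A)(z,v)=D_pg(Az,Lv)$. So for $v_i\in E_{p_i}$, the left hand side equals $\nabla_{v_1}\dotsm\nabla_{v_k}f(z)$. The set $U\times E_{p_1}\times\dotsb\times E_{p_k}$ is the body of the domain of $D_{p_1\dotsm p_k}f$. Thus, (i) follows from groundedness and our second observation.

That observation also gives the first equation in (ii). For the other, expand $f(z+us+vt)$ by \eqref{eq:nabla} in both orders, where $s$ and $t$ are infinitesimal. As $s$ is even, we obtain $\nabla_u\nabla_vf(z)\,st=\nabla_v\nabla_uf(z)\,st$. Now take for $s$ and $t$ monomials in distinct generators of large index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tuynman}]
Let $\cU=\ul E_U$. A morphism $f:\cU\Rightarrow\ul F$ induces a grounded map $U_\infty\to F_\infty$. It commutes with the body maps, so it is DeWitt-continuous. Equation \eqref{eq:tuynman} holds with $f^\an0=f^{[1]}$ and $f^\an1(z,v,t)=\delta f(z,v)$. By Lemma \ref{lem:odd} and Theorem \ref{th:skeleton}, these are again induced by morphisms. By induction on $k$, every morphism induces a map of class $\cT^k$.

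Conversely, let $f$ be Tuynman-smooth. Let $x\in U$, let $v_1,\dotsc,v_r\in E$ be homogeneous, and let $t_i$ be infinitesimal, of the same parity as $v_i$. Repeated use of \eqref{eq:nabla} gives
\begin{equation}\label{eq:ttaylor}
	f\Bigl(x+\sum_{i=1}^rv_it_i\Bigr)=\sum_{k=0}^r\ \sum_{i_1<\dotsb<i_k}\nabla_{v_{i_1}}\dotsm\nabla_{v_{i_k}}f(x)\,t_{i_1}\dotsm t_{i_k}\ .
\end{equation}
Fix $\lambda\in\Lambda$, and take for the $t_i$ the monomials $\theta_I\in\lambda^+$. By Lemma \ref{lem:tder} (i), $f$ restricts to a map $f_\lambda:\cU(\lambda)\to\ul F(\lambda)$ which is smooth over $R$. If $\alpha$ is a morphism of $\Lambda$, then the $\alpha(t_i)$ are again infinitesimal, and the coefficients in \eqref{eq:ttaylor} lie in $F$. So the $f_\lambda$ form a natural transformation.

By Theorem \ref{th:skeleton}, it remains to prove that $df_\lambda(z)$ is $\lambda_0$-linear. This follows from the formula
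\[
	df_\lambda(z)(v\theta_I)=\nabla_vf(z)\,\theta_I\ ,
\]
for all $I$ and all $v\in E$ of parity $|I|$, which we now verify. For $I\neq\varnothing$, apply \eqref{eq:nabla} with $t=s\theta_I$, $s\in R$. For $I=\varnothing$, differentiate \eqref{eq:ttaylor} with respect to $x$ in the direction $v$. By Lemma \ref{lem:tder} (ii), the result is the right hand side of \eqref{eq:ttaylor} for the map $\nabla_vf$, which is $\nabla_vf(z)$.
\end{proof}

\subsection{Comparison with Molotkov--Sachse supermanifolds}

Let $R=\K$ again be a non-discrete Hausdorff topological field. By Theorem \ref{th:tuynman}, Tuynman-smoothness is stable under composition, and it is local for the DeWitt topology.

\begin{Defn}
A \emph{DeWitt--Tuynman supermanifold} is a topological space with an equivalence class of atlases. The charts are homeomorphisms of open subsets onto sets $U_\infty\subset E_\infty$, where $E$ is any graded Hausdorff topological vector space, and the changes of charts are Tuynman-smooth. Morphisms are the continuous maps which are Tuynman-smooth in charts. We denote this category by $\SMan_{dWT}$.
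\end{Defn}

\begin{Th}\label{th:dewitt}
Over any non-discrete Hausdorff topological field, the categories $\SMan_{MS}$ and $\SMan_{dWT}$ are equivalent.
\end{Th}

\begin{proof}
For $\cM\in\SMan_{MS}$, let $\cM_\infty$ be the direct limit of the sets $\cM(\lambda^n)$, with the topology pulled back from $\cM(\K)$ by the body map. Its open sets are the $(\cM_W)_\infty$. By Theorem \ref{th:tuynman}, an atlas of $\cM$ gives an atlas of $\cM_\infty$, and we obtain a functor $\SMan_{MS}\to\SMan_{dWT}$. The inclusions $\lambda^n\to\lambda^{n+1}$ have left inverses in $\Lambda$. Hence the maps $\cM(\lambda^n)\to\cM_\infty$ are injective, and the functor is faithful.

Let $f:\cM_\infty\to\cN_\infty$ be a morphism. By continuity, $\cM_\infty$ is covered by charts $(\cM_W)_\infty$ which $f$ maps into charts of $\cN_\infty$. By Theorem \ref{th:tuynman}, each restriction is induced by a morphism $\cM_W\Rightarrow\cN$. These morphisms agree on overlaps, by faithfulness, so they glue. Thus the functor is full.

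Finally, let $M\in\SMan_{dWT}$. The overlaps of its charts are DeWitt-open, so they come from superdomains. By Theorem \ref{th:tuynman}, the changes of charts come from a cocycle of isomorphisms of superdomains. Gluing along it gives $\cM\in\SMan_{MS}$ with $\cM_\infty\cong M$.
\end{proof}

\end{document}
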